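# The Range of Validity of the Sieve Bootstrap in Hilbert Space, without Spectral Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of the autoregressive sieve bootstrap rests on an autoregressive representation of the process, and hence on a nonsingular spectral density. For functional data it also requires a projection onto finitely many principal components. We show that neither is needed. Resampling the residuals of a ridge regularized functional autoregression is consistent for the spectral density operator, the Fourier transforms and the partial sum process of every $L^4$-$m$-approximable process in a Hilbert space. The same tuning sequences work for all such processes, and nothing is assumed about invertibility or eigenvalues. Under additional moment conditions we determine the range of validity of the method: for smooth generalized means and for all quadratic forms, it imitates the companion process obtained by making the Wold innovations independent. Our dependence condition is summability of the impulse responses with weight $\sqrt k$. No weight of smaller order suffices, even for Gaussian processes with an analytic spectral density operator of full rank. The main tool is a dimension-free energy inequality that replaces Baxter's inequality.

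*MSC:* 62M10, 62M15, 62G09. *Keywords:* autoregressive sieve bootstrap, companion process, functional time series, Galerkin method, noninvertibility.

## 1. Introduction

Limit laws in functional time series analysis involve infinite dimensional nuisance parameters, so inference is often based on resampling. The available methods include block bootstraps (Politis and Romano 1994; Dehling et al. 2015), residual bootstraps for first order autoregressions (Franke and Nyarige 2019) and a frequency domain bootstrap (Rademacher et al. 2026).

For scalar series, a standard alternative is the autoregressive sieve bootstrap of Kreiss (1988) and Bühlmann (1997). Kreiss, Paparoditis and Politis (2011) determined what it does: it imitates a *companion process*, in which the Wold innovations are replaced by independent copies. Meyer and Kreiss (2015) extended this to vector series. Both papers assume a spectral density that is bounded away from zero, which gives an autoregressive representation and Baxter's (1962) inequality. This excludes, for example, over-differenced series and the differences of cointegrated series. Moving average unit roots have been considered by den Haan and Levin (1998) for spectral estimation, and by Poskitt (2007, 2008) for scalar series with martingale difference innovations. Kreiss et al. (2011) give a counterexample to the general bootstrap claim of Poskitt (2008).

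In infinite dimensions the spectral density operator is compact, so it is never bounded below. Paparoditis (2018) met this difficulty by fitting a vector autoregression of order $p$ to $m$ principal component scores, and proved validity for Fourier transforms. Paparoditis, Wegner and Wendler (2024) added the partial sum process. These results need a spectral density operator of full rank and distinct eigenvalues. They also tie $m$ and $p$ to unknown eigenvalue gaps, spectral lower bounds and tails of autoregressive coefficients, with $p=o(n^{1/14})$ at best.

Three questions remained. Can an increasing number of autoregressive *operators* be fitted directly, which the first paper identifies as the obstacle to a functional autoregressive sieve? Does the companion principle hold for functional data, which the second paper leaves aside? And what must really be assumed about the process? We answer them as follows.

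1. A fully functional sieve bootstrap converges to the companion process under a short memory condition alone (Theorem 3.1). In particular it is valid for Fourier transforms and partial sums (Theorem 4.1). The spectral density may be singular at any set of frequencies, and an autoregressive representation need not exist.
2. Under additional moment conditions, the bootstrap is valid for a smooth generalized mean or a quadratic form if and only if the statistic behaves in the same way for the process and for its companion (Theorem 4.2). To our knowledge this is new even for scalar series when the spectral density has zeros.
3. The weight $\sqrt k$ in the short memory condition cannot be lowered (Theorem 4.3). In infinite dimensions, smoothness and full rank of the spectral density are therefore not enough.

The proofs make no attempt to show that the fitted operators converge. We view the Yule–Walker equations as a Galerkin scheme for the linear form of Gordin's (1969) decomposition into a martingale difference and a coboundary; see also Phillips and Solo (1992). Because the time shift is an isometry, this scheme is stable with an absolute constant. The argument is modelled on Céa's (1964) lemma. Projected equations of a related kind are studied for Markov chains by Tsitsiklis and Van Roy (1999) and in general by Mou et al. (2020). Ridge estimation of a single autoregressive operator is well established; see, for example, Zhao (2026).

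Section 2 introduces the companion process and the basic inequality. Section 3 describes the procedure and states the main theorem. Section 4 treats bootstrap validity and its limits, and Section 5 the choice of parameters. Section 6 contains the proofs.

## 2. The Wold Coefficients and the Companion Process

### 2.1. The functional set-up

Let $\mathcal H$ be a real separable Hilbert space of finite or infinite dimension, complexified where necessary. We write $x\otimes y=\langle\cdot,y\rangle x$ and $\|Y\|_q=(E\|Y\|^q)^{1/q}$. The operator, Hilbert–Schmidt and nuclear norms are $\|\cdot\|_{op}$, $\|\cdot\|_{HS}$ and $\|\cdot\|_N$. The unit circle is $\mathbb T$.

Let $X_t=f(\varepsilon_t,\varepsilon_{t-1},\dots)\in\mathcal H$ with i.i.d. $\varepsilon_t$. The procedure below is location invariant, so we take $EX_t=0$. Put $\mathcal G_t=\sigma(\varepsilon_s,s\le t)$ and $P_t=E(\cdot\mid\mathcal G_t)-E(\cdot\mid\mathcal G_{t-1})$. Let $X_k'$ be $X_k$ with $\varepsilon_0$ replaced by an independent copy. Following Wu (2005), define
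$$d_q(k)=\|X_k-X_k'\|_q,\qquad \pi_k=\|P_0X_k\|_2\le d_2(k).$$

**Assumption 1.** $E\|X_0\|^4<\infty$, $\ \sum_{k\ge0}d_4(k)<\infty$ and $\sum_{k\ge1}\sqrt k\,\pi_k<\infty$.

A linear process $\sum_k\Theta_k\varepsilon_{t-k}$ with $E\|\varepsilon_0\|^4<\infty$ satisfies this if $\sum_k\sqrt k\|\Theta_k\|_{op}<\infty$.

So does every $L^4$-$m$-approximable process (Hörmann and Kokoszka 2010), which is the basic assumption of Paparoditis (2018). Indeed, let $\nu_k$ be the $L^4$ change in $X_k$ when all $\varepsilon_s$, $s\le0$, are replaced by independent copies, and suppose $\sum\nu_k<\infty$. Then $d_4(k)\le2\nu_k$ and
$$\theta_k:=\|E(X_k\mid\mathcal G_0)\|_2=\Big(\sum_{j\ge k}\pi_j^2\Big)^{1/2}\le\nu_k .$$
The Cauchy–Schwarz inequality on dyadic blocks gives $\sum_k\sqrt k\,\pi_k\le\sqrt2\sum_i2^i\theta_{2^i}\le2\sqrt2\sum_k\theta_k<\infty$.

We write $C_h=E(X_h\otimes X_0)$ and $\mathcal F_\omega=(2\pi)^{-1}\sum_hC_he^{-ih\omega}$. No condition is imposed on the rank or the eigenvalues of $C_0$ or $\mathcal F_\omega$.

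### 2.2. Moving average representation

Let $\mathcal M_t$ be the closed linear span in $L^2$ of the variables $\langle X_s,u\rangle$, $s\le t$, $u\in\mathcal H$. Let $Q_t$ project an $\mathcal H$-valued variable onto $\mathcal M_t$, coordinate by coordinate. Define
$$\zeta_{t,j}=(Q_t-Q_{t-1})X_{t+j},\qquad \zeta_t(z)=\sum_{j\ge0}z^j\zeta_{t,j},\qquad \gamma_t(z)=\sum_{j\ge0}z^jQ_{t-1}X_{t+j}.$$
Thus $\zeta_{t,j}$ is the revision of the linear forecast of $X_{t+j}$ made at time $t$. In finite dimensions it is the $j$th Wold coefficient applied to the innovation at time $t$. The present definition also makes sense when the Wold operators are unbounded.

**Lemma 2.1.** *Let Assumption 1 hold.*

*(i) We have $\sum_j\|\zeta_{0,j}\|_2<\infty$ and $X_t=\sum_{j\ge0}\zeta_{t-j,j}$. For $z=e^{-i\omega}$, $\ 2\pi\mathcal F_\omega=E\,\zeta_0(z)\otimes\zeta_0(z)$.*

*(ii) The series $\gamma_t(z)$ converges in $L^2$, uniformly in $z\in\mathbb T$, and*
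$$\zeta_t(z)=X_t-\gamma_t(z)+z\gamma_{t+1}(z).\tag{2.1}$$

A *kernel* is a centered random sequence $a=(a_j)_{j\ge0}$ in $\mathcal H$ with $\sum_j\|a_j\|_2<\infty$. From i.i.d. copies $a^{(s)}$, $s\in\mathbb Z$, it generates the process
$$Y^a_t=\sum_{j\ge0}a_j^{(t-j)}.$$
The **companion process** $\widetilde X$ is the process generated by $\zeta_0=(\zeta_{0,j})_{j\ge0}$. It has the same spectral density as $X$. In the setting of Kreiss et al. (2011) it coincides with their companion autoregression.

With $a(z)=\sum_ja_jz^j$, we compare kernels through
$$\|a\|_{\mathbb T,q}=\sup_{z\in\mathbb T}\|a(z)\|_q,\qquad \varrho_q(a,b)=\inf\|a-b\|_{\mathbb T,q},$$
where the infimum runs over all couplings of the two laws.

The next inequality shows the mechanism behind our results in its simplest form.

**Proposition 2.1.** *Let Assumption 1 hold with $\mathcal H=\mathbb R^m$, and let $(X_0,\dots,X_{-p})$ have a nonsingular covariance matrix. Let $A_p(z)$ and $e_{t,p}$ be the autoregressive polynomial and the error of the best linear predictor of order $p$. Let $Q^{(p)}$ project onto the span of the coordinates of $X_{-1},\dots,X_{-p}$. Then, for $z\in\mathbb T$,*
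$$\|A_p(z)^{-1}e_{0,p}-\zeta_0(z)\|_2\le2\,\|\gamma_0(z)-Q^{(p)}\gamma_0(z)\|_2 .$$

The right side tends to zero uniformly in $z$ as $p\to\infty$. In contrast to Baxter's inequality, the constant involves neither the dimension nor a lower bound for the spectral density.

## 3. The Fully Functional Sieve Bootstrap

### 3.1. The bootstrap procedure

Put $x_t=X_t-\overline X_n$ for $1\le t\le n$ and $x_t=0$ otherwise. Let $\widehat C_h=n^{-1}\sum_tx_{t+h}\otimes x_t$.

*Step 1.* Choose an order $p\ge1$, a penalty $\lambda\ge0$ and a closed subspace $V\ne\{0\}$ with orthogonal projection $\Pi$. All three may depend on the data. They must be such that
$$\widehat\delta=\lambda+\inf\Big\{\frac1n\sum_{t\in\mathbb Z}\Big(\sum_{j=0}^p\langle x_{t-j},u_j\rangle\Big)^2:\ u_j\in V,\ \sum_j\|u_j\|^2=1\Big\}$$
is positive.

*Step 2.* Let $\widehat A_1,\dots,\widehat A_p$ be the Hilbert–Schmidt operators on $V$ that minimize
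$$\frac1n\sum_{t\in\mathbb Z}\Big\|\Pi x_t-\sum_{j=1}^pA_j\Pi x_{t-j}\Big\|^2+\lambda\sum_{j=1}^p\|A_j\|_{HS}^2 .$$
These are the Yule–Walker estimators with $\widehat C_0$ replaced by $\widehat C_0+\lambda I$.

*Step 3.* Form the residuals $\widehat e_t=\Pi x_t-\sum_j\widehat A_j\Pi x_{t-j}$ for $p<t\le n$. Center them, and draw $e_t^*$, $t\in\mathbb Z$, from them independently and with replacement.

*Step 4.* Let $\xi^*$ be the stationary solution of $\xi_t^*=\sum_j\widehat A_j\xi^*_{t-j}+e_t^*$.

*Step 5.* Set $X_t^*=\xi_t^*+U_t^*$. The $U_t^*$ are drawn with replacement from $(I-\Pi)x_1,\dots,(I-\Pi)x_n$, independently of $e^*$.

Our main interest is the *fully functional* case $V=\mathcal H$, $\lambda>0$. There $U_t^*=0$, no principal components are used, and $\widehat\delta\ge\lambda$. The subspace $V$ is included so that the existing procedures are covered as well. The choice $\lambda=0$, $V=\mathcal H=\mathbb R^m$ is the classical sieve bootstrap. The choice $\lambda=0$ with $V$ spanned by $m$ sample principal components is the procedure of Paparoditis (2018), applied to centered data.

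### 3.2. Properties of the bootstrap process

Lemma 6.1 shows that $\widehat A(z)=I-\sum_j\widehat A_jz^j$ is invertible on $V$ for $|z|\le1$. Hence Step 4 is well defined, and $X^*$ is generated by the kernel $a^*$ with
$$a^*(z)=\widehat A(z)^{-1}e_0^*+U_0^* .$$

**Assumption 2.**

(i) In probability, $p\to\infty$, $\ \lambda\to0$ and $n^{-1}\sum_t\|x_t-\Pi x_t\|^2\to0$.

(ii) There is a nonrandom sequence $\bar p=\bar p_n$ with $p\le\bar p$ and $\bar p/\widehat\delta=o_P(n^{1/4})$.

This assumption involves no unknown characteristic of the process. For instance, it always holds for $V=\mathcal H$, $p=\lfloor n^{1/10}\rfloor$ and $\lambda=n^{-1/10}$.

For nonlinear statistics we also need the Wold innovations to have fourth moments. We ensure this as follows.

**Assumption 3.** $E\|X_0\|^8<\infty$ and $\sum_kd_8(k)<\infty$. There is $K<\infty$ such that $\|Y\|_4\le K\|Y\|_2$ for all $Y\in\bigcup_t\mathcal M_t$.

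The last requirement bounds kurtosis and does not restrict the spectrum. It holds for Gaussian processes. By Burkholder's inequality, it holds for linear filters of martingale differences whose one-dimensional projections have uniformly bounded kurtosis. The same inequality shows that it follows from Assumption 1 in the classical setting of a finite dimensional process with nonsingular spectral density.

**Theorem 3.1.** *Under Assumptions 1 and 2, $\varrho_2(a^*,\zeta_0)\to0$ in probability. If Assumption 3 also holds, then $\varrho_4(a^*,\zeta_0)\to0$ in probability.*

Here the law of $a^*$ is conditional on the data. The first assertion says that $X^*$ and $\widetilde X$ can be coupled so that the spectral density of $X^*-\widetilde X$ tends to zero in nuclear norm, uniformly over all frequencies.

## 4. Bootstrap Validity

Stars denote conditioning on the data. We write $d$ for the bounded Lipschitz metric and $\mathcal W_q$ for the Wasserstein distance of order $q$.

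### 4.1. Fourier transforms and partial sums

Let $S_n(\omega)=\sum_{t=1}^nX_te^{-it\omega}$. Let $Z_n\in C([0,1],\mathcal H)$ interpolate linearly the values $Z_n(k/n)=n^{-1/2}\sum_{t\le k}X_t$.

**Theorem 4.1.** *Under Assumptions 1 and 2, the following hold in probability.*

*(i) $\sup_\omega\|\mathcal F_\omega^*-\mathcal F_\omega\|_N\to0$.*

*(ii) $d\big(\mathcal L^*(n^{-1/2}S_n^*(\omega)),\mathcal L(n^{-1/2}S_n(\omega))\big)\to0$ for every $\omega$.*

*(iii) $d\big(\mathcal L^*(Z_n^*),\mathcal L(Z_n)\big)\to0$.*

By continuous mapping, the theorem covers the two-sample statistic of Paparoditis (2018) and the CUSUM statistic of Paparoditis et al. (2024).

### 4.2. Nonlinear statistics

Let $g:\mathcal H^{r+1}\to\mathbb R$ have a Lipschitz gradient, and let $w=(w_{tt'})$ be a complex $n\times n$ array. For a stationary process $Y$, put
$$T_n(Y)=n^{-1/2}\sum_{t=r+1}^n\{g(Y_t,\dots,Y_{t-r})-Eg(Y_t,\dots,Y_{t-r})\},$$
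$$J_w(Y)=\sum_{t,t'=1}^nw_{tt'}\{Y_t\otimes Y_{t'}-E(Y_t\otimes Y_{t'})\}.$$
The statistic $J_w$ takes values in the Hilbert–Schmidt operators. Sample autocovariance operators, spectral mean operators and lag window estimators have this form, with $\sum|w_{tt'}|^2$ bounded under their usual normalizations. For $Y=X^*$ the expectations are conditional on the data.

**Theorem 4.2.** *Under Assumptions 1–3, in probability,*
$$\mathcal W_2\big(\mathcal L^*(T_n(X^*)),\mathcal L(T_n(\widetilde X))\big)\to0,\qquad \sup_{\sum|w_{tt'}|^2\le1}\mathcal W_2\big(\mathcal L^*(J_w(X^*)),\mathcal L(J_w(\widetilde X))\big)\to0 .$$
*Consequently, for any sequence of such statistics, the bootstrap is consistent in the metric $d$ if and only if the distance $d$ between the laws of the statistic under $X$ and under $\widetilde X$ tends to zero.*

**Remark 4.1.** If the $\zeta_t$ are independent, then $\widetilde X$ and $X$ have the same law, and the bootstrap is valid for all these statistics. This is so for every Gaussian process. It is also so for $X_t=\sum_k\Theta_k\varepsilon_{t-k}$ whenever the coordinates of $\varepsilon_t$ lie in $\mathcal M_t$. An example is $X_t=\varepsilon_t-\Theta\varepsilon_{t-1}$ with $\|\Theta\|_{op}\le1$, unit roots included, because $\sum_{j<N}(1-j/N)\Theta^jX_{t-j}\to\varepsilon_t$ in $L^2$.

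**Remark 4.2.** When the two laws differ, the procedure can be applied to a transformed series. If $X$ is $L^8$-$m$-approximable, then $X_t\otimes X_{t-h}$ is $L^4$-$m$-approximable by Hölder's inequality. Theorem 4.1 therefore gives a valid sieve bootstrap for the sample autocovariance operator of every such process. It matters here that no spectral condition has to be checked. For $h=0$ and $\dim\mathcal H>1$, for example, the transformed series is symmetric, so its spectral density is singular at every frequency.

### 4.3. Sharpness of the dependence condition

In finite dimensions with a nonsingular spectral density, absolutely summable autocovariances suffice for Baxter's inequality. The situation in infinite dimensions is different.

**Theorem 4.3.** *Let $\kappa_k\ge1$ with $\kappa_k=o(\sqrt k)$. There is a Gaussian linear process in $\ell^2$ that satisfies Assumption 3 and*
$$\sum_k\kappa_k\pi_k<\infty,\qquad \|C_h\|_N\le Ce^{-|h|},\qquad \ker\mathcal F_\omega=\{0\}\ \text{ for all }\omega,$$
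*and there are nonrandom $p_n,\lambda_n$ satisfying Assumption 2 with $V=\mathcal H$, such that for every $M$*
$$P^*\big(\sqrt n\,\|\overline X_n^*\|\le M\big)\to0\quad\text{in probability.}$$

For this process $\sqrt n\,\overline X_n$ has a Gaussian limit, so the bootstrap fails for the sample mean. Theorems 3.1 and 4.1 thus become false if $\sqrt k$ in Assumption 1 is replaced by any weight of smaller order.

## 5. Choice of Parameters

*The fully functional procedure.* Let $C_0\neq0$, and take $\lambda=n^{-\beta}\operatorname{tr}\widehat C_0$ and any diverging order $p\le n^\alpha$, where $\alpha,\beta>0$ and $\alpha+\beta<1/4$. Then Assumption 2 holds. The order may be data driven. All computations take place in the span of the observations.

*Principal components.* Let $V$ be spanned by the first $m$ sample principal components, with $m\to\infty$ in probability. Since these minimize the sum of squared residuals, $n^{-1}\sum\|x_t-\Pi x_t\|^2\le\sum_{j>k}\mu_j+o_P(1)$ for every fixed $k$, where $\mu_1\ge\mu_2\ge\dots$ are the eigenvalues of $C_0$. So the last condition in Assumption 2(i) holds without eigenvalue gaps. Part (ii) concerns an observable number and can always be enforced by a small penalty.

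*The classical procedure.* Let $V=\mathcal H=\mathbb R^m$ and $\lambda=0$. If the spectral density is nonsingular, then $\widehat\delta$ is bounded below in probability, and any diverging $p\le\bar p=o(n^{1/4})$ is admissible. More generally, suppose that $(X_0,\dots,X_{-k})$ has a nonsingular covariance matrix for each $k$. This holds for every nonzero scalar process under Assumption 1 (Brockwell and Davis 1991, Proposition 5.1.1). Then the largest order $p\le n^{1/10}$ with $\widehat\delta\ge n^{-1/10}$ diverges in probability and is admissible, whatever the zeros of the spectral density.

We do not claim that the exponent $1/4$ is optimal.

## 6. Auxiliary Results and Proofs

Integrals over $\mathbb T$ are taken with respect to normalized arc length. Since $\widehat\delta\le\lambda+\|\widehat C_0\|_{op}=O_P(1)$, Assumption 2 implies $\bar p=o(n^{1/4})$.

A *filter* is a finite sum $B=\sum_jB_jL^j$ with bounded operator coefficients, acting by $Bx_t=\sum_jB_jx_{t-j}$. Let $F=L^{-1}$. Define
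$$[B,B']_n=\frac1n\sum_{t\in\mathbb Z}\langle Bx_t,B'x_t\rangle,\qquad [B,B']=E\langle BX_0,B'X_0\rangle,\qquad (B,B')=\sum_j\operatorname{tr}(B_jB_j'^*).$$
The last form is used only when, at each lag, both coefficients are Hilbert–Schmidt or one of them is zero. Put
$$|B|^2=(B,B),\qquad [B,B']_\lambda=[B,B']_n+\lambda(B,B'),\qquad \|B\|_\lambda^2=[B,B]_\lambda .$$
In population expectations, data dependent coefficients are held fixed.

The shift $F$ is an isometry for each of these forms. Expanding the square gives the *energy identity*
$$2\operatorname{Re}[(1-zF)G,G]_\lambda=\|(1-zF)G\|_\lambda^2+(1-|z|^2)\|G\|_\lambda^2 .\tag{6.1}$$

Let $\mathcal E$ be the space of filters with lags $1,\dots,p$ and Hilbert–Schmidt coefficients $G_j=\Pi G_j\Pi$. If $B$ has lags $0,\dots,p$ and coefficients of the same kind, the definition of $\widehat\delta$ gives
$$\|B\|_\lambda^2\ge\widehat\delta\,|B|^2 .\tag{6.2}$$
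If in addition $\sum_jB_jz^j=0$, then division by $L-z$ shows that $B=(1-zF)G$ for some $G\in\mathcal E$.

Finally, let $\widehat A=\Pi-\sum_j\widehat A_jL^j$. The normal equations of Step 2 state that $[\widehat A,G]_\lambda=0$ for all $G\in\mathcal E$. Hence, for every bounded operator $M$ on $V$,
$$[M\widehat A,G]_\lambda=[\widehat A,M^*G]_\lambda=0,\qquad G\in\mathcal E.\tag{6.3}$$

**Lemma 6.1.** *If $\widehat\delta>0$, then $\widehat A(z)$ is invertible on $V$ for $|z|\le1$.*

*Proof.* Suppose it is not. Since $\widehat A(z)$ is a compact perturbation of the identity, there is a unit vector $u$ with $(u\otimes u)\widehat A(z)=0$. The nonzero filter $B=(u\otimes u)\widehat A$ then equals $(1-zF)G$ for some $G\in\mathcal E$. By (6.3) and (6.1), $\|B\|_\lambda=0$. This contradicts (6.2). $\square$

For $z\in\mathbb T$, the filter $\widehat D^z=\widehat A(z)^{-1}\widehat A$ takes the value $\Pi$ at $L=z$. Therefore
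$$\widehat D^z=\Pi-(1-zF)\widehat G^z\quad\text{with }\widehat G^z\in\mathcal E,\qquad \widehat D^zx_t=\widehat A(z)^{-1}\widehat e_t\quad(p<t\le n).\tag{6.4}$$
This is the sample counterpart of (2.1).

Put $\Delta=\sum_{|h|\le\bar p}\|\widehat C_h-C_h\|_{HS}$. For filters with lags $0,\dots,p$ we have $[B,B']_n-[B,B']=\sum_{i,j}\operatorname{tr}\{B_i(\widehat C_{j-i}-C_{j-i})B_j'^*\}$. It follows that
$$\big|[B,B']_n-[B,B']\big|\le\Delta\min\Big\{|B||B'|,\ \sum_i\|B_i\|_{op}\max_j\|B_j'\|_{HS}\Big\}.\tag{6.5}$$

**Lemma 6.2.** *Let Assumption 1 hold and $\bar p\le\sqrt n$. Then $\Delta=O_P(\bar p/\sqrt n)$. Under Assumption 3, simultaneously for all filters with lags $0,\dots,\bar p$ and $|B|<\infty$,*
$$\frac1n\sum_{t=1}^n\|BX_t\|^4\le K^4[B,B]^2+|B|^4\,O_P(\bar p^2/\sqrt n).$$

*Proof.* Let $Y_t$ be a centered, Hilbert space valued function of $(\varepsilon_t,\varepsilon_{t-1},\dots)$. Write $Y_t=\sum_kP_{t-k}Y_t$ and use orthogonality for each fixed $k$. This gives $\|\sum_{t\le n}Y_t\|_2\le\sqrt n\sum_k\|Y_k-Y_k'\|_2$.

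For the centered tensor product of $X_{t-j_1},\dots,X_{t-j_r}$, Hölder's inequality bounds the last sum by $r\|X_0\|_{2r}^{r-1}\sum_kd_{2r}(k)$. This bound does not depend on the lags.

Take $r=2$. Mean correction contributes $O(1/n)$ to $E\|\widehat C_h-C_h\|_{HS}$, and the bias is $O(|h|/n)$. So $E\|\widehat C_h-C_h\|_{HS}\le Cn^{-1/2}$ for $|h|\le\bar p$, which proves the first claim.

Now take $r=4$ and $\mathbf X_t=(X_t,\dots,X_{t-\bar p})$. The tensor $n^{-1}\sum_t\mathbf X_t^{\otimes4}-E\mathbf X_0^{\otimes4}$ consists of $(\bar p+1)^4$ blocks, each with mean square $O(1/n)$. Its norm is therefore $O_P(\bar p^2/\sqrt n)$. The quantity $\|BX_t\|^4$ is a linear functional of $\mathbf X_t^{\otimes4}$ of norm at most $|B|^4$. Finally, Minkowski's inequality over coordinates extends $\|Y\|_4\le K\|Y\|_2$ to vectors whose coordinates lie in the closure of $\bigcup_t\mathcal M_t$. Hence $E\|BX_0\|^4\le K^4[B,B]^2$. $\square$

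The next lemma is the central step.

**Lemma 6.3.** *Let $z\in\mathbb T$ and $G\in\mathcal E$. Put*
$$D=\Pi-(1-zF)G,\qquad R=D-\widehat D^z,\qquad \eta=\|\Pi\gamma_0(z)-GX_0\|_2 .$$
*Then $|\widehat G^z-G|\le p|R|$ and*
$$\tfrac12\|R\|_\lambda\le\eta\,(1+\Delta/\widehat\delta)^{1/2}+\Big(1+2\sum_j\|G_j\|_{op}\Big)\Delta\,(p/\widehat\delta)^{1/2}+\sqrt\lambda\,|G| .$$

*Proof.* Let $W=\widehat G^z-G\in\mathcal E$, so that $R=(1-zF)W$. Then $W_j=\sum_{i\ge j}z^{i-j}R_i$. Hence $\|W_j\|_{HS}\le\sqrt p\,|R|$, which gives the first claim.

By (6.1) and (6.3),
$$\tfrac12\|R\|_\lambda^2=\operatorname{Re}[R,W]_\lambda=\operatorname{Re}[D,W]_\lambda=\operatorname{Re}\big\{[D,W]+([D,W]_n-[D,W])+\lambda(D,W)\big\}.$$
We bound the three terms in turn. The adjoint of $1-zF$ is $1-\bar zL$, and $(1-\bar zL)W=-\bar zLR$.

Let $r_t=\Pi\gamma_t(z)-GX_t$. By (2.1), $DX_0=\Pi\zeta_0(z)+r_0-zr_1$. The coordinates of $\zeta_0(z)$ are orthogonal to $\mathcal M_{-1}$, and those of $WX_0$ lie in $\mathcal M_{-1}$. By stationarity,
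$$|[D,W]|=|E\langle r_0,(1-\bar zL)WX_0\rangle|\le\eta\,[R,R]^{1/2}.$$
By (6.5) and (6.2),
$$[R,R]\le(1+\Delta/\widehat\delta)\|R\|_\lambda^2 .\tag{6.6}$$

For the second term, (6.5) and (6.2) give the bound
$$\Big(1+2\sum_j\|G_j\|_{op}\Big)\Delta\sqrt p\,|R|\le\Big(1+2\sum_j\|G_j\|_{op}\Big)\Delta\,(p/\widehat\delta)^{1/2}\|R\|_\lambda .$$

For the third term, $W_0=0$ implies
$$\lambda|(D,W)|=\lambda|(G,(1-\bar zL)W)|\le\lambda|G||R|\le\sqrt\lambda\,|G|\,\|R\|_\lambda .$$
Adding the three bounds and dividing by $\|R\|_\lambda$ completes the proof. $\square$

**Proof of Lemma 2.1.** Since $Q_0=Q_0E(\cdot\mid\mathcal G_0)$, we have $\|Q_0X_k\|_2\le\theta_k\to0$. Telescoping gives $X_t=\sum_j\zeta_{t-j,j}$ and $\sum_{j\ge k}\|\zeta_{0,j}\|_2^2\le\theta_k^2$. Hence
$$\sum_{j\ge1}\|\zeta_{0,j}\|_2\le\sum_{i\ge0}2^{i/2}\theta_{2^i}\le\sum_{i\ge0}2^{i/2}\sum_{k\ge2^i}\pi_k\le C\sum_k\sqrt k\,\pi_k .$$
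The coordinates of $\zeta_s$ and $\zeta_t$ are uncorrelated for $s\ne t$, which gives the formula for $\mathcal F_\omega$.

For (ii), write $E(X_j\mid\mathcal G_{-1})=\sum_{k>j}P_{j-k}X_j$. For fixed $k$ there are at most $k$ such terms. They are orthogonal and each has norm $\pi_k$. As $Q_{-1}$ is a contraction,
$$\Big\|\sum_{j=J}^{J'}z^jQ_{-1}X_j\Big\|_2\le\sum_{k>J}\sqrt k\,\pi_k ,$$
which proves uniform convergence. Identity (2.1) follows by splitting $\zeta_{t,j}=Q_tX_{t+j}-Q_{t-1}X_{t+j}$ and summing. $\square$

**Proof of Proposition 2.1.** Lemma 6.1 and (6.4) hold with the population form in place of $[\cdot,\cdot]_\lambda$. So $A_p(z)^{-1}e_{t,p}=X_t-g_t+zg_{t+1}$, where $Q^{(p)}g_0=g_0$. Put $h_t=\gamma_t(z)-g_t$. By (2.1), the difference to be bounded is $h_0-zh_1$, and it is annihilated by $Q^{(p)}$. Therefore
$$\tfrac12\|h_0-zh_1\|_2^2=\operatorname{Re}E\langle h_0-zh_1,h_0\rangle=\operatorname{Re}E\langle h_0-zh_1,\gamma_0(z)-Q^{(p)}\gamma_0(z)\rangle .$$
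The Cauchy–Schwarz inequality finishes the proof. $\square$

**Proof of Theorem 3.1.** Let $q=2$, or let $q=4$ under Assumption 3. In both cases $\sum_j\|\zeta_{0,j}\|_q<\infty$. For a sequence $(y_t)$ write
$$\|y\|_{n,q}^q=\frac1{n-p}\sum_{t=p+1}^n\|y_t\|^q .$$

*(a) A fixed approximation.* Let $v_1,v_2,\dots$ be orthonormal eigenvectors of $C_0$ belonging to its positive eigenvalues $\mu_1,\mu_2,\dots$, and fix $\epsilon>0$. Truncate the series in Lemma 2.1(ii) and approximate each $Q_{-1}X_j$ by a finite linear combination of past coordinates. This gives nonrandom filters $G^z$ with lags $1,\dots,k$ such that
$$\sup_z\|\gamma_0(z)-G^zX_0\|_2\le\epsilon .$$
Each coefficient of $G^z$ is a finite combination of the operators $v_a\otimes v_b$, with weights that are polynomials in $z$.

We work on the event $p\ge k$, whose probability tends to one. Put
$$\bar G^z=\Pi G^z\Pi,\qquad D^z=I-(1-zF)G^z,\qquad \bar D^z=\Pi-(1-zF)\bar G^z,\qquad R^z=\bar D^z-\widehat D^z .$$
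The ergodic theorem gives $\|\widehat C_0-C_0\|_N\to0$. So $\operatorname{tr}\{(I-\Pi)C_0\}\to0$ in probability, by Assumption 2(i). Since $\mu_a\|(I-\Pi)v_a\|^2\le\operatorname{tr}\{(I-\Pi)C_0\}$, we obtain
$$\sup_z|\bar G^z-G^z|=o_P(1),\qquad \sup_z\|\Pi\gamma_0(z)-\bar G^zX_0\|_2\le\epsilon+o_P(1).$$
By Lemma 6.2 and Assumption 2, both $\Delta/\widehat\delta$ and $\Delta(p/\widehat\delta)^{1/2}$ are $o_P(1)$. Lemma 6.3 with $G=\bar G^z$ now yields
$$\sup_z\|R^z\|_\lambda\le2\epsilon+o_P(1).\tag{6.7}$$

*(b) The residuals.* By (6.4), for $p<t\le n$,
$$\widehat A(z)^{-1}\widehat e_t-\zeta_t(z)=-R^zx_t+(\bar D^zx_t-D^zX_t)+(D^zX_t-\zeta_t(z)).\tag{6.8}$$
All bounds below are uniform in $z$.

For the first term, (6.7) gives $\|R^zx\|_{n,2}\le2\epsilon+o_P(1)$. For $q=4$, replacing $x_t$ by $X_t$ costs at most
$$\sqrt{p+1}\,|R^z|\,\|\overline X_n\|=O_P\big(\{p/(n\widehat\delta)\}^{1/2}\big)=o_P(1).$$
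Moreover $|R^z|^4\bar p^2/\sqrt n=O_P\{(\bar p/\widehat\delta)^2/\sqrt n\}=o_P(1)$. Lemma 6.2 and (6.6) then give $\|R^zx\|_{n,4}\le2K\epsilon+o_P(1)$.

The second term equals
$$-(I-\Pi)x_t-(1-zF)(\bar G^z-G^z)x_t-\sum_jD_j^z\overline X_n .$$
Its $\|\cdot\|_{n,q}$ norm is $o_P(1)$. For $q=4$ we use here that
$$\|(I-\Pi)x_t\|^4\le M^2\|(I-\Pi)x_t\|^2+\|x_t\|^4\,1\{\|x_t\|>M\},$$
apply the ergodic theorem, and let $M\to\infty$. The same argument gives $E^*\|U_0^*\|^q=o_P(1)$.

By (2.1), the third term has $L^2$ norm at most $2\epsilon$. For $q=4$ its $L^4$ norm is at most $2K\epsilon$. It is stationary and ergodic, it is continuous in $z$, and its supremum over $z$ lies in $L^q$. By the ergodic theorem in $C(\mathbb T)$, its $\|\cdot\|_{n,q}$ norm is at most $C\epsilon+o_P(1)$, with $C$ independent of $\epsilon$.

Since $\epsilon$ was arbitrary,
$$\sup_z\|\widehat A(z)^{-1}\widehat e-\zeta(z)\|_{n,q}=o_P(1).\tag{6.9}$$

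*(c) The coupling.* The sequence $(\zeta_t)$ is stationary and ergodic in the separable space $\ell^1(\mathcal H)$ and has a finite $q$th moment. The empirical law of $\zeta_{p+1},\dots,\zeta_n$ therefore converges almost surely to $\mathcal L(\zeta_0)$, weakly and with its $q$th moment. The omitted terms do not matter because $p\le\bar p=o(n)$. So the convergence holds in $\mathcal W_q$.

Given the whole process, we can thus couple a uniform index $\iota\in\{p+1,\dots,n\}$ with $\widetilde\zeta\sim\mathcal L(\zeta_0)$ so that $E^*\|\zeta_\iota-\widetilde\zeta\|_{\ell^1}^q\to0$. Put $b(z)=\widehat A(z)^{-1}\widehat e_\iota-\widetilde\zeta(z)$. By (6.9), $\sup_zE^*\|b(z)\|^q=o_P(1)$. Use $\iota$ to draw $e_0^*$. Since $\widetilde\zeta$ is centered,
$$a^*(z)-\widetilde\zeta(z)=b(z)-E^*b(z)+U_0^* ,$$
and the theorem follows. $\square$

To pass from kernels to statistics we need bounds in terms of $\|a-b\|_{\mathbb T,q}$ alone. Theorem 3.1 gives no control of $\sum_j\|a_j-b_j\|_q$, on which the usual arguments rely.

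**Lemma 6.4.** *Let $a,b$ be jointly distributed kernels and $y=b-a$. Generate $Y^a,Y^b,Y^y$ from the same i.i.d. copies of $(a,b)$. Assume that $\sum_j(\|a_j\|_q+\|b_j\|_q)<\infty$, where $q\in\{2,4\}$ in (i) and $q=4$ in (ii) and (iii).*

*(i) For finitely many weights $w_t\in\mathbb C$, $\ \|\sum_tw_tY_t^y\|_q\le\sqrt2\,(\sum_t|w_t|^2)^{1/2}\|y\|_{\mathbb T,q}$.*

*(ii) If $\sum|w_{tt'}|^2\le1$, then $\|J_w(Y^b)-J_w(Y^a)\|_2\le\sqrt3\,\|y\|_{\mathbb T,4}(\|a\|_{\mathbb T,4}+\|b\|_{\mathbb T,4})$.*

*(iii) If $\|y\|_{\mathbb T,4}\le1$, then $\|T_n(Y^b)-T_n(Y^a)\|_2\le C\|y\|_{\mathbb T,4}$. The constant depends only on $g$ and $\sum_j\|a_j\|_4$.*

*Proof.* Coefficients with a negative index are zero.

(i) Normalize so that $\sum|w_t|^2=1$. The sum equals $\sum_sh_s(y^{(s)})$ with $h_s(y)=\sum_tw_ty_{t-s}$, and its terms are independent and centered. By Parseval's identity,
$$\sum_s\|h_s(y)\|^2=\int|\widehat w(z)|^2\|y(z)\|^2dz,\qquad\text{where }\int|\widehat w|^2=1 .$$
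This proves the case $q=2$. It also gives $\sum_sE\|h_s\|^4\le E(\sum_s\|h_s(y)\|^2)^2\le\|y\|_{\mathbb T,4}^4$. The case $q=4$ follows from $E\|\sum h_s\|^4\le\sum E\|h_s\|^4+3(\sum E\|h_s\|^2)^2$.

(ii) We have $Y_t^b\otimes Y_{t'}^b-Y_t^a\otimes Y_{t'}^a=Y_t^y\otimes Y_{t'}^b+Y_t^a\otimes Y_{t'}^y$. The two parts are treated alike, so consider the first. Its weighted sum is
$$\sum_{s,s'}h_{ss'}(y^{(s)},b^{(s')}),\qquad h_{ss'}(y,b)=\sum_{t,t'}w_{tt'}\,y_{t-s}\otimes b_{t'-s'} .$$
After centering, the diagonal terms are independent and are orthogonal to the remaining terms. An off-diagonal term $(s,s')$ can be correlated only with itself and with $(s',s)$. So the variance is at most $\sum_sE\|h_{ss}\|_{HS}^2+2\sum_{s\ne s'}E\|h_{ss'}\|_{HS}^2$.

Parseval's identity gives
$$\sum_{s,s'}\|h_{ss'}(y,b)\|_{HS}^2=\iint|\widehat w(z,z')|^2\|y(z)\|^2\|b(z')\|^2dz\,dz' .$$
The expectation of this is at most $\|y\|_{\mathbb T,4}^2\|b\|_{\mathbb T,4}^2$, whether $y$ and $b$ come from the same copy or from independent copies. The variance is therefore at most three times this bound.

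(iii) The process $(Y^a_t,\dots,Y^a_{t-r})$ is generated by the kernel with transform $(a(z),\dots,z^ra(z))$. So we may take $r=0$. Let $\Lambda$ be the Lipschitz constant of $\nabla g$, and let
$$\Phi=\sum_{t=1}^n\{g(Y_t^b)-g(Y_t^a)\}.$$
Let $\Phi_s^0$ be $\Phi$ with the $s$th copy of $(a,b)$ set to zero. Let $\Phi_s'$ be $\Phi$ with that copy replaced by a fresh copy $(a',b')$, and put $y'=b'-a'$. The Efron–Stein (1981) inequality gives
$$\operatorname{Var}\Phi\le\sum_sE(\Phi_s'-\Phi_s^0)^2 .$$

Fix $s$ and write $j=t-s$, $\ \alpha_t=Y_t^a-a_j^{(s)}$ and $\beta_t=Y_t^b-b_j^{(s)}$. The $t$th summand of $\Phi_s'-\Phi_s^0$ is
$$\{g(\beta_t+b_j')-g(\beta_t+a_j')\}+\{g(\beta_t+a_j')-g(\beta_t)-g(\alpha_t+a_j')+g(\alpha_t)\}.$$
By the mean value formula, it equals $\langle\nabla g(Y_t^b),y_j'\rangle$ plus two errors. These are bounded by
$$\Lambda c_j:=\Lambda\|y_j'\|\big(\|b_j^{(s)}\|+\|a_j'\|+\|y_j'\|\big)\qquad\text{and}\qquad\Lambda\|\beta_t-\alpha_t\|\,\|a_j'\| .$$
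We bound the contribution of each of the three terms to $\sum_sE(\cdot)^2$.

Since $y'$ is independent of $Y^b$, Parseval's identity gives
$$\sum_sE\Big(\sum_t\langle\nabla g(Y_t^b),y'_{t-s}\rangle\Big)^2\le n\,\|\nabla g(Y_0^b)\|_2^2\,\|y\|_{\mathbb T,2}^2\le Cn\|y\|_{\mathbb T,2}^2 .$$

The law of $(c_j)$ does not depend on $s$. By Young's convolution inequality, the first error contributes at most $\Lambda^2nE(\sum_jc_j)^2$. For every kernel, $E(\sum_j\|y_j\|^2)^2\le\|y\|_{\mathbb T,4}^4$. So the Cauchy–Schwarz inequality bounds this contribution by $Cn\|y\|_{\mathbb T,4}^2$.

Finally, $\beta_t-\alpha_t$ is independent of $a'$ and has $L^2$ norm at most $\|y\|_{\mathbb T,2}$. By the inequalities of Minkowski and Young, the second error contributes at most $\Lambda^2n\|y\|_{\mathbb T,2}^2(\sum_j\|a_j\|_2)^2$.

Altogether $\operatorname{Var}\Phi\le Cn\|y\|_{\mathbb T,4}^2$. $\square$

**Proof of Theorem 4.1.** We use two known facts about a centered, square integrable $\mathcal H$-valued function of an i.i.d. sequence with $\sum_kd_2(k)<\infty$. First, $n^{-1/2}S_n(\omega)$ converges weakly to a centered Gaussian law determined by $\mathcal F_\omega$ (Cerovecki and Hörmann 2017). Second, $Z_n$ converges weakly to a Brownian motion with covariance $2\pi\mathcal F_0$ (Dedecker and Merlevède 2003; Jirak 2013). By Lemma 2.1, these facts apply to both $X$ and $\widetilde X$, with the same limits.

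Couple $a^*$ and $\widetilde\zeta$ as in Theorem 3.1. Part (i) follows from
$$\|E\,u\otimes u-E\,v\otimes v\|_N\le\|u-v\|_2(\|u\|_2+\|v\|_2),$$
applied to $u=a^*(z)$ and $v=\widetilde\zeta(z)$. Part (ii) follows from Lemma 6.4(i).

For (iii), Doob's inequality shows that the normalized partial sums of the i.i.d. variables $a^{*(t)}(1)$ and $\widetilde\zeta^{(t)}(1)$ differ uniformly by $o_P(1)$. The latter sums converge to the required Brownian motion. It remains to show that
$$N_k=\sum_{t=1}^k\{X_t^*-a^{*(t)}(1)\}$$
is uniformly negligible on the scale $\sqrt n$. We use the filters from the proof of Theorem 3.1 with $\epsilon=1$.

Applying (6.4) with $z=1$ to $\xi^*$ gives $N_k=g_1^*-g_{k+1}^*$, where $g_t^*=\widehat G^1X_t^*$. By part (i), Lemma 6.3, (6.2) and (6.7),
$$E^*\|g_0^*\|^2\le2\pi\sup_\omega\|\mathcal F_\omega^*\|_{op}\,|\widehat G^1|^2=O_P(p^2/\widehat\delta)=o_P(\sqrt n).$$

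Next, $\|R^zx_t\|^2\le|R^z|^2\sum_{j=0}^p\|x_{t-j}\|^2$. Together with $\widehat D^z=\bar D^z-R^z$ and $E\|X_0\|^4<\infty$, this gives
$$m_4:=\sup_zE^*\|a^*(z)\|^4=O_P(p^2/\widehat\delta^2)=o_P(\sqrt n).$$
The summands of $N_k$ are generated by the kernel with transform $a^*(z)-a^*(1)$. So Lemma 6.4(i) gives $E^*\|N_l-N_k\|^4\le Cm_4(l-k)^2$. Dyadic chaining then yields $E^*\max_{k\le\ell}\|N_k\|^4\le Cm_4\ell^2$.

Divide $\{1,\dots,n\}$ into blocks of length $\ell=\lceil\sqrt n\rceil$. Use the second moment bound at the block ends and the fourth moment bound within blocks. For every $c>0$,
$$P^*\Big(\max_{k\le n}\|N_k\|>2c\sqrt n\Big)\le\Big(\frac n\ell+1\Big)\Big(\frac{4E^*\|g_0^*\|^2}{c^2n}+\frac{Cm_4\ell^2}{c^4n^2}\Big)=o_P(1).\qquad\square$$

**Proof of Theorem 4.2.** Apply Lemma 6.4(ii) and (iii), conditionally on the data, with $a=\widetilde\zeta$ and $b=a^*$. The summability hypothesis holds for $\widetilde\zeta$ by Lemma 2.1 and Assumption 3. It holds for $a^*$ because its coefficients decay geometrically. The resulting bounds tend to zero by Theorem 3.1. The last assertion follows from $d\le\mathcal W_2$ and the triangle inequality. $\square$

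**Proof of Theorem 4.3.**

*(a) A two-dimensional example.* Let $N\ge2$ and $c_k=1-|k-N|/N$ for $0\le k\le2N$. With i.i.d. standard normal $\varepsilon_t$, put
$$Y_t=\Big(\varepsilon_{t-N},\ \sum_{k=0}^{2N}c_k\varepsilon_{t-k}\Big)^\top .$$
Its autocovariance matrix $\Gamma_0$ is nonsingular and has first column $(1,1)^\top$. The matrix $\Gamma_1$ is symmetric, and
$$B:=\Gamma_0-\Gamma_1=\begin{pmatrix}1&1/N\\1/N&1/N\end{pmatrix}.$$
The population VAR(1) fit has coefficient $A=\Gamma_1\Gamma_0^{-1}$ and residual covariance $\Sigma=2B-B\Gamma_0^{-1}B$. Its long-run covariance is
$$(I-A)^{-1}\Sigma(I-A)^{-\top}=2\Gamma_0B^{-1}\Gamma_0-\Gamma_0 ,$$
whose $(1,1)$ entry is $2N-1$. The true long-run variance of the first coordinate is $1$. The factor $2N-1$ is unchanged when the coordinates are rescaled.

*(b) The process.* Let $X$ consist of independent two-dimensional blocks, $i=1,2,\dots$. Block $i$ is
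$$\Big(s_i\varepsilon^{(i)}_{t-iN_i},\ \sigma_i\sum_{k=0}^{2N_i}c_k\varepsilon^{(i)}_{t-ik}\Big)^\top+\tau_i\eta_t^{(i)},$$
where the $c_k$ are as in (a) with $N=N_i$, and $\eta^{(i)}$ is an independent standard Gaussian white noise. We choose the constants in the following order.

Since $\kappa_k=o(\sqrt k)$, there is $N_i\ge2$ with $\kappa_{iN_i}^2\le N_i/(i4^i)$. Put $s_i=2^{-i}/\kappa_{iN_i}$, so that $s_i^2N_i\ge i$.

The autocovariances of the block vanish for $|h|>2iN_i$, and for $h\ne0$ they are $O(\sigma_i)$. Choose $\sigma_i>0$ so small that their nuclear norms are at most $2^{-i}e^{-|h|}$ for $h\ne0$, and that $\sigma_i\sum_{k\le2N_i}\kappa_{ik}\le2^{-i}$.

For $\tau_i=0$, the block consists of $i$ independent interleaved copies of the rescaled process in (a). Its unpenalized population VAR($i$) fit therefore has a single nonzero coefficient, at lag $i$. This fit assigns the long-run variance $s_i^2(2N_i-1)>i$ to the first coordinate. The matrices inverted in this calculation are nonsingular, so the value is continuous in $\tau_i$ and in the penalty. Choose $\tau_i,\lambda_i\in(0,2^{-i})$ for which it still exceeds $i$.

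These choices give $\sum_k\kappa_k\pi_k<\infty$ and $\|C_h\|_N\le Ce^{-|h|}$. Since every $\tau_i$ is positive, $\ker\mathcal F_\omega=\{0\}$. Since the process is Gaussian and linear, $d_8(k)\le C\pi_k$ and Assumption 3 holds.

*(c) The bootstrap.* Fix $(p,\lambda)=(i,\lambda_i)$ and let $n\to\infty$. As $\lambda>0$ is fixed, each $\widehat A_j$ converges in Hilbert–Schmidt norm to the population ridge coefficient $A_j$, which is block diagonal. The proof of Lemma 6.1 shows that $A(z)=I-\sum_jA_jz^j$ is invertible for $|z|\le1$. So $\widehat A(z)^{-1}\to A(z)^{-1}$ in operator norm, uniformly on $\mathbb T$.

The empirical law of the residuals converges in $\mathcal W_2$ to the law of the Gaussian element $e=X_0-\sum_jA_jX_{-j}$. Hence $a^*$ converges in $\varrho_2$ to the kernel with transform $A(z)^{-1}e$. By Lemma 6.4(i), $\mathcal L^*(\sqrt n\,\overline X_n^*)$ converges in probability to the law of $A(1)^{-1}e$. One coordinate of this Gaussian element has variance greater than $i$.

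We can therefore choose an increasing sequence $n_i\ge(i/\lambda_i)^5$ such that, with the tuning $(i,\lambda_i)$ and for all $n\ge n_i$,
$$P\Big\{P^*\big(\sqrt n\,\|\overline X_n^*\|\le i^{1/4}\big)>2i^{-1/4}\Big\}\le1/i .$$
Use the tuning $(i,\lambda_i)$ for $n_i\le n<n_{i+1}$. Then $p\to\infty$, $\lambda\to0$ and $p/\lambda\le n^{1/5}$. So Assumption 2 holds, and the assertion follows. $\square$
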